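\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CP}{\mathcal P}
\newcommand{\CE}{\mathcal E}
\newcommand{\CN}{\mathcal N}
\newcommand{\mfW}{\mathfrak W}
\newcommand{\mfU}{\mathfrak U}
\newcommand{\mfn}{\mathfrak n}
\newcommand{\bk}{\mathbf k}
\newcommand{\bF}{\mathbf F}
\newcommand{\bX}{\mathbf X}
\newcommand{\bone}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
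\newcommand{\mrd}{\,\mathrm d}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\disc}[1]{\llbracket #1\rrbracket}
\newcommand{\tri}[1]{|\!|\!| #1|\!|\!|}

\title{Large fields in coercive singular PDEs by induction on scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the a priori estimates of Chevyrev and Gubinelli for subcritical equations
\[
\CL\phi=P(\phi,\nabla\phi)+f(\phi,\nabla\phi)\xi
\]
with coercive $P$, both for rough paths and for regularity structures, with their norms and exponents. In the PDE case we pass from one scale to the next by a Liouville theorem for the equation without noise. All estimates are interior and unweighted, and no boundary value problem is solved. The algebraic input, common to both cases, follows from uniqueness for a formal fixed point equation.
\end{abstract}

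\tableofcontents

\section{Introduction}

The local theory of singular equations gives little control once the solution is large. Chevyrev and Gubinelli \cite{CG25} proved that, for a wide class of subcritical equations, coercivity of the deterministic part is enough to bound the solution independently of its boundary values. The underlying reason is simple: seen at its own length scale, a large solution hardly feels the noise. The proof in \cite{CG25} nevertheless needs a good deal of the machinery of regularity structures, part of which has to be refined. We show that this machinery can be avoided.

\medskip
\textbf{Setting and main results.}
The equation is
\begin{equation}\label{eq:main}
\CL\phi=P(\phi,\nabla\phi)+f(\phi,\nabla\phi)\xi\;,
\end{equation}
where $\phi$ takes values in a finite-dimensional normed space $E$, and $\CL$ is either $\partial_t$ (if $d=1$) or the heat operator on $\R^d$ (if $d\ge2$). The noise $\xi$ is enhanced to a driver $Z$, which is a branched rough path or a model respectively. The equation $\CL\phi=P$ is coercive, and is invariant under a scaling in which $\phi$ has dimension $(\text{length})^{-\alpha}$. We write $\tri z$ for the distance from $z$ to the parabolic boundary of the domain. In informal terms, the result is the following.

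\begin{theorem}[{\cite[Thm.~1.1]{CG25}}]\label{thm:intro}
Under subcriticality and growth conditions on $f$, there is a constant $C$ such that every solution of (the remainder equation of) \eqref{eq:main} satisfies
\begin{equation}\label{eq:bound}
|\phi(z)|\le C\max\big\{\disc{f,Z}_{z,\lambda_z},\tri z^{-\alpha}\big\}\;,\qquad
\lambda_z=\big(C|\phi(z)|^{-1/\alpha}\big)\wedge\tfrac12\tri z\;,
\end{equation}
where $\disc{f,Z}_{z,\lambda}$ is an explicit measure of the size of $(f,Z)$ on the backward ball of radius $\lambda$ at $z$.
\end{theorem}

The precise versions are \cite[Thms.~5.5 and~6.35]{CG25}. We prove both in full, as Theorems \ref{thm:RP} and \ref{thm:PDE}. The only outside results we use are Taylor's formula, the Arzel\`a--Ascoli theorem, and the classical kernel bounds and interior regularity for the heat equation.

\medskip
\textbf{Method of proof.}
In \cite{CG25}, one zooms in at a point where the bound is nearly saturated, and compares $\phi$ with the noiseless solution that has the same boundary values. Only the supremum of $\phi$ is known at that stage, so all finer norms may blow up at the boundary. Handling this takes weighted spaces of modelled distributions, an extension theorem for distributions, versions of the reconstruction and integration theorems that are uniform under rescaling, and a continuity argument in the size of the domain.

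We instead propagate a stronger statement, which says that at scale $r$ the solution has size at most $r^{-\alpha}$ in a local norm of order $2-\kappa$. This is trivially true for very small $r$. If it holds at scale $r$, and the noise is small at that scale, then two things happen.
\begin{itemize}
\item The right-hand side of the equation is under control, so the exponent $2-\kappa$ improves to $2-\kappa/2$. This gains a small factor at distances much smaller than $r$.
\item The rescaled solution is close to a bounded ancient solution of $\CL v=P(v,\nabla v)$, and coercivity forces $v=0$. This gains a small factor at distances comparable to $r$.
\end{itemize}
Hence the statement holds at scale $2r$ on a slightly smaller domain, and we can iterate until the noise stops being small. For rough paths, a dyadic induction gives an explicit one-step estimate, and no compactness is needed.

Three further points keep the proof short.
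\begin{itemize}
\item \textbf{Algebra.} The expansion formula for elementary differentials is derived in \cite[Sec.~6.6]{CG25} from grafting products and their duality with a coproduct. We read it off from the fixed point equation for their generating series (Lemma \ref{lem:algebra}).
\item \textbf{Reconstruction.} A solution already comes with a reconstruction, and only the constant in the bound is unknown. One partition of unity and an absorption determine it (Lemma \ref{lem:reconstruction}).
\item \textbf{Integration.} Below order $2$ all polynomials solve the heat equation, and a Schauder estimate at a single base point suffices (Lemma \ref{lem:schauder}).
\end{itemize}
The price is that the constant in the PDE case is obtained by compactness and is not explicit.

\medskip
\textbf{Comparison to other results.}
The statements and norms below come from \cite{CG25}, as do the idea of exploiting the smallness of the rescaled noise and the choice of time step in Section \ref{sec:RP}. Important special cases were proved earlier in \cite{MW20,CMW23,BCMW22}, and expansions of order just below $2$ are used in the first two of these works.

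Deriving universal bounds from Liouville theorems is a classical method \cite{GS81,PQS07}, and so is iterating a compactness argument across scales \cite{AL87}. For singular SPDEs, Liouville theorems for the \emph{linear} equation have been used to prove Schauder estimates \cite{SS24,EW24}, following \cite{Sim97}. Our dyadic induction for rough paths is that of Davie \cite{Dav08}. The fixed point equation \eqref{eq:fixed} is the coherence property of \cite{BCCH21}, and Lemma \ref{lem:algebra} is a form of the composition law for Butcher series \cite{HW74}. Viewing the structure group as shifting the jet of the solution is familiar from \cite{LOT23}. Lemma \ref{lem:schauder} is a variant of \cite[Lem.~5.19]{Hai14}, and Lemma \ref{lem:reconstruction} is the a priori half of the reconstruction theorem \cite[Thm.~3.10]{Hai14}; see \cite{ST18} for an elementary proof of that theorem.

More recent a priori bounds concern other regimes. Rough equations without a coercivity assumption are studied in \cite{ABZ26,Yin26}, and the generalised parabolic Anderson and KPZ equations are treated by comparison principles in \cite{ES26,SS26}. We know of no proof of Theorem \ref{thm:intro} other than the original one.

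\subsection{Notation}

For $d\ge2$ we have $\CL=\partial_1-\sum_{i\ge2}\partial_i^2$. Points $x\in\R^d$ and multi-indices $k\in\N^d$ are measured parabolically:
\[
|x|=\max\{|x_1|^{1/2},|x_2|,\dots,|x_d|\}\;,\qquad |k|=2k_1+k_2+\dots+k_d\;,
\]
and $\ell\cdot x=(\ell^2x_1,\ell x_2,\dots,\ell x_d)$. Degrees of polynomials are parabolic too. We set $\Omega=(-1,0)\times(-1,1)^{d-1}$ and $B_x(\ell)=x+\ell\cdot\Omega$, and we often use that
\[
x\in B_z(\varrho),\quad y_1\le x_1,\quad |y-x|\le\ell\qquad\Longrightarrow\qquad y\in B_z(\varrho+\ell)\;.
\]
Let $\CP$ be the set of $\psi\in C_c^\infty(\Omega)$ with $|\partial^k\psi|\le1$ for $|k|\le2$, and let $\psi_x^\ell(y)=\ell^{-d-1}\psi(\ell^{-1}\cdot(y-x))$. For $t\ge0$ we write $t_\eta=1+t^\eta$ if $\eta\ge0$, and $t_\eta=t^\eta$ if $\eta<0$.

Constants, including those in $\lesssim$ and $O(\cdot)$, may depend on the spaces, on $P$, on the kernel $K$ below, and on the exponents in the assumptions. Unless we say so, they do not otherwise depend on $f$, $Z$, $\phi$ or the domain.

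\subsection{Reduction to drivers of unit size}

In both settings $\disc{f,Z}_{z,\lambda}$ is non-decreasing in $\lambda$. We will find a constant $c>0$ such that
\begin{equation}\label{eq:unit}
0<\lambda\le\tfrac12\tri z\quad\text{and}\quad\disc{f,Z}_{z,\lambda}\le\lambda^{-\alpha}
\qquad\Longrightarrow\qquad|\phi(z)|\le(c\lambda)^{-\alpha}\;.
\end{equation}
This implies \eqref{eq:bound} with $C=\max\{2/c,(4/c)^\alpha\}$. Indeed, put $\lambda=\frac2c|\phi(z)|^{-1/\alpha}$. If $\lambda>\frac12\tri z$, then $|\phi(z)|\le(4/c)^\alpha\tri z^{-\alpha}$. Otherwise $\lambda\le\lambda_z$ and the conclusion of \eqref{eq:unit} fails, so $\disc{f,Z}_{z,\lambda_z}\ge\lambda^{-\alpha}=(c/2)^\alpha|\phi(z)|$.

\section{Trees and elementary differentials}\label{sec:trees}

We take $d\ge2$ in this section, and deal with $d=1$ in Remark \ref{rem:ODE}.

\subsection{Setup}

Let $\K=\{k\in\N^d:|k|\le1\}$. Elements $u=(u_k)_{k\in\K}$ of $\CJ=E^\K$ stand for jets $(\phi,\nabla\phi)$, and $D^k$ is the derivative in $u_k$. For a multi-set $\bk$ of elements of $\K$, put $D^\bk=\prod_{k\in\bk}D^k$. The noise has $n$ components and regularity $\beta<0$. We write $f\xi=\sum_{j=1}^nf_j\xi_j$ with $f_j\colon\CJ\to E$, and set $f_0=P$. Let $\K_f$ be $\emptyset$ if $f$ is constant, $\{0\}$ if $f$ depends only on $u_0$, and $\K$ otherwise.

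\begin{assumption}[Scaling and subcriticality]\label{as:sub}
For some integer $p\ge2$, $P$ is the sum of a homogeneous polynomial of degree $p$ in $\phi$ and, if $p$ is odd, of a polynomial that is linear in $\nabla\phi$ and homogeneous of degree $\frac{p-1}2$ in $\phi$. With $\alpha=\frac2{p-1}$, we have $\beta+2>-\alpha$, and $\beta+2>|k|$ for all $k\in\K_f$.
\end{assumption}

A \emph{tree} is, recursively, an expression
\begin{equation}\label{eq:tree}
\tau=X^\mfn\,\Xi_j\prod_{i=1}^l\CI^{k_i}[\tau_i]\;,\qquad\mfn\in\N^d,\quad0\le j\le n,\quad k_i\in\K,\quad l\ge0\;,
\end{equation}
where the product is commutative, $\Xi_0=\bone$ and $\CI^0=\CI$. The \emph{homogeneity} $|\tau|$ is additive over products, with $|X^\mfn|=|\mfn|$, $|\Xi_j|=\beta$ for $j\ge1$, and $|\CI^k[\sigma]|=|\sigma|+2-|k|$. The symmetry factor is $\tau!=\mfn!\prod m_i!(\tau_i!)^{m_i}$, where the product runs over the distinct factors $\CI^{k_i}[\tau_i]$ and $m_i$ are their multiplicities.

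Call a pair $(j,\bk)$ \emph{admissible} if $j=0$ and $D^\bk P\not\equiv0$, or if $j\ge1$ and all elements of $\bk$ lie in $\K_f$. The tree \eqref{eq:tree} is \emph{conforming} if $(j,\{k_1,\dots,k_l\})$ is admissible and every $\tau_i$ is conforming. We define
\[
\mfW=\{\tau\text{ conforming}:-2<|\tau|<0\}\;,\qquad
\mfU=\{\CI^k[\sigma]:\sigma\in\mfW,\ |\CI^k[\sigma]|>0\}\;.
\]

Let $u[X]\in\CJ$ be the jet at $X$ of the affine function $u_0+\sum_{|k|=1}u_kX^k$. The \emph{elementary differential} of \eqref{eq:tree} and its normalised version are
\begin{equation}\label{eq:Upsilon}
\Upsilon^\tau(u)=\partial_X^\mfn\big\{D^{k_1}\cdots D^{k_l}f_j(u[X])\big\}\big|_{X=0}\big(\Upsilon^{\tau_1}(u),\dots,\Upsilon^{\tau_l}(u)\big)\;,\qquad F^\tau=\frac{\Upsilon^\tau}{\tau!}\;.
\end{equation}
They vanish unless $\tau$ is conforming. As in \cite{CG25}, $f$ is taken to be as regular as is needed for the expressions $D^\bk\Upsilon^\tau$ in our statements to make sense. The next lemma is a standard consequence of subcriticality, cf.~\cite[Lem.~8.10]{Hai14}.

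\begin{lemma}\label{lem:trees}
There are finitely many conforming trees below any given homogeneity. If $\tau$ in \eqref{eq:tree} is conforming, then $|\tau_i|<|\tau|$ for all $i$. If $\Upsilon^\tau$ depends on $u_k$, then $|\tau|>|k|-2$.
\end{lemma}

\begin{proof}
Put $w(j,\bk)=|\Xi_j|-\beta+\sum_{k\in\bk}(\beta+2-|k|)$, so that, with $\bk=\{k_1,\dots,k_l\}$,
\[
|\tau|-\beta=|\mfn|+w(j,\bk)+\sum_i(|\tau_i|-\beta)\;.
\]
For admissible pairs we have $w(j,\bk)\ge\nu\#\bk$ with a fixed $\nu>0$. For $j\ge1$ this holds because $\beta+2>|k|$ on $\K_f$. For $j=0$, $w$ is either $2+(i-1)(\beta+2)$ with $0\le i\le p$, or $1+i(\beta+2)$ with $0\le i\le\frac{p-1}2$. These numbers are positive since $-\alpha<\beta+2<2$. By induction, $|\tau|-\beta$ is at least $\nu$ times the number of edges plus the total degree of the polynomial labels. The first two claims follow.

Suppose that $\Upsilon^\tau$ depends on $u_k$. If some $\Upsilon^{\tau_i}$ does, we conclude by induction. Otherwise $D^{k'}D^\bk f_j\not\equiv0$ for some $k'$ with $|k'|\ge|k|-|\mfn|$. Then $w(j,\bk)+\beta+2-|k'|=w(j,\bk\cup\{k'\})>0$, and so $|\tau|\ge\beta+|\mfn|+w(j,\bk)>|k|-2$.
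\end{proof}

\subsection{Structure of elementary differentials}

Take real numbers $g(X_i)$, $1\le i\le d$, and $g(\sigma)$, $\sigma\in\mfU$, and set $g(\CI^k[\sigma])=0$ if $\CI^k[\sigma]\notin\mfU$. They determine an element $\Gamma$ of the structure group, namely the linear and multiplicative map with
\begin{equation}\label{eq:Gamma}
\Gamma\Xi_j=\Xi_j\;,\qquad\Gamma X_i=X_i+g(X_i)\;,\qquad
\Gamma\CI^k[\sigma]=\CI^k[\Gamma\sigma]+\partial_X^k\sum_{k'\in\K}g(\CI^{k'}[\sigma])X^{k'}\;.
\end{equation}
We write $(\cdot)_\tau$ for the coefficient of $\tau$. For $u\in\CJ$ and $\mu>0$, define the \emph{increment of degree $\mu$}, $A_\mu\in\CJ$, by
\begin{equation}\label{eq:A}
A_{\mu,k}=\sum_{\sigma\,:\,|\CI^k[\sigma]|=\mu}g(\CI^k[\sigma])F^\sigma(u)+1_{k=0,\,\mu=1}\sum_{i\ge2}g(X_i)u_{e_i}\;.
\end{equation}
Only finitely many $A_\mu$ are non-zero. The following lemma says that applying $\Gamma$ to the family $(F^\sigma)$ amounts to shifting $u$ by $\sum_\mu A_\mu$.

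\begin{lemma}\label{lem:algebra}
For every tree $\tau$ and $0\le\mu\le-|\tau|$,
\begin{equation}\label{eq:algebra}
\sum_{|\sigma|=|\tau|+\mu}F^\sigma(u)\,(\Gamma\sigma)_\tau
=\sum_{l\ge0}\frac1{l!}\sum_{\mu_1+\dots+\mu_l=\mu}D^lF^\tau(u)(A_{\mu_1},\dots,A_{\mu_l})\;,
\end{equation}
where $D^l$ is the $l$-th Fr\'echet derivative.
\end{lemma}

\begin{proof}
Both sides are polynomials in finitely many derivatives of $f$ at $u$, so we may assume that $f$ is a polynomial. Consider the formal series $\bF(u)=\sum_\tau F^\tau(u)\tau$ over all trees. It solves
\begin{equation}\label{eq:fixed}
\bF=\sum_{j=0}^n\Xi_j\,f_j\big(u[X]+(\CI^k[\bF])_{k\in\K}\big)\;.
\end{equation}
Indeed, Taylor expansion of $f_j$, first in the variables $\CI^k[\sigma]$ and then in $X$, gives \eqref{eq:Upsilon} together with the factor $1/\tau!$. By induction on the number of edges, \eqref{eq:fixed} has no other solution. Both statements remain true when the coordinates of $u$ lie in any commutative $\R$-algebra.

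Let $s$ be a formal variable of homogeneity $1$, and let $\Gamma_s$ be defined by \eqref{eq:Gamma} with each $g(\sigma)$ replaced by $s^{|\sigma|}g(\sigma)$. Then $(\Gamma_s\sigma)_\tau=s^{|\sigma|-|\tau|}(\Gamma\sigma)_\tau$, so $\Gamma_s$ preserves total homogeneity. By Lemma \ref{lem:trees}, we may therefore apply it term by term to \eqref{eq:fixed}. By \eqref{eq:Gamma} and \eqref{eq:A},
\[
\Gamma_s\big(u[X]+(\CI^k[\bF])_k\big)=u^s[X]+(\CI^k[\Gamma_s\bF])_k\;,\qquad u^s=u+\sum_\mu s^\mu A_\mu\;.
\]
Since $\Gamma_s$ is multiplicative, $\Gamma_s\bF(u)$ solves \eqref{eq:fixed} with $u^s$ in place of $u$. Hence $\Gamma_s\bF(u)=\bF(u^s)$, and \eqref{eq:algebra} is the coefficient of $s^\mu\tau$ in this identity.
\end{proof}

If $\tau$ is not conforming or $|\tau|\le-2$, then $F^\tau$ is constant and \eqref{eq:algebra} vanishes for $\mu>0$. In particular, $\Gamma\sum_{\sigma\in\mfW}F^\sigma(u)\sigma$ involves only trees in $\mfW$.

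\begin{remark}\label{rem:ODE}
For $d=1$, fix $\gamma\in(0,1]$ and $N=\lfloor1/\gamma\rfloor$. We take $\CJ=E$ and keep only the trees built from $\Xi_1,\dots,\Xi_n$ and $\CI$. With $\#\tau$ the number of vertices, we set $|\tau|=\gamma\#\tau-1$, $|\CI[\tau]|=\gamma\#\tau$ and $\mfU=\{\CI[\tau]:\#\tau\le N\}$. Lemma \ref{lem:algebra} and its proof hold verbatim once $X$ and $f_0$ are erased.
\end{remark}

\section{Rough paths}\label{sec:RP}

In this section $p\in(1,\infty)$, $\alpha=1/(p-1)$ and $\phi^p=|\phi|^{p-1}\phi$. Trees are those of Remark \ref{rem:ODE} with at most $N$ vertices. We study
\begin{equation}\label{eq:RDE}
\mathrm d\phi_t=-\phi_t^p\mrd t+f(\phi_t)\mrd\bX_t
\end{equation}
on $[-1,0]$, so that $\tri z=z+1$.

\subsection{General a priori estimates}

A $\gamma$-H\"older branched rough path \cite{Gub10} is a family of real functions $\bX^\tau_{s,t}$, extended linearly in $\tau$, which satisfy Chen's relation and the H\"older bounds
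\[
\bX^\tau_{t_1,t_3}=\bX^\tau_{t_1,t_2}+\bX^{\Gamma_{t_2t_1}\tau}_{t_2,t_3}\;,\qquad
\|\bX^\tau\|_I=\sup_{s<t\in I}\frac{|\bX^\tau_{s,t}|}{(t-s)^{\gamma\#\tau}}<\infty\;.
\]
Here $\Gamma_{ts}$ is given by \eqref{eq:Gamma} with $g(\CI[\sigma])=\bX^\sigma_{s,t}$. A continuous path $\phi$ solves \eqref{eq:RDE} if, uniformly in $s<t$,
\[
J_{s,t}:=\phi_t-\phi_s+\int_s^t\phi_v^p\mrd v-\sum_\tau F^\tau(\phi_s)\bX^\tau_{s,t}=o(t-s)\;.
\]
For $0\le l\le N+1-\#\tau$ and $\gamma\#\sigma<1$, and given exponents $\eta(\tau,l)\in\R$, put
\[
\Delta(\tau,l)=\gamma\#\tau+\alpha(1-l-\eta(\tau,l))\;,\qquad
\zeta_{\tau,l,\sigma}=\frac{\gamma\#\tau+l-1}{1-\gamma\#\sigma}\;.
\]
Below, triples $(\tau,l,\sigma)$ run over this range with $l\ge1$, so that $\zeta_{\tau,l,\sigma}>0$.

\begin{assumption}\label{as:RP}
The derivatives of $f$ of order less than $N$ are locally Lipschitz, and
\[
\|D^l\Upsilon^\tau\|:=\operatorname*{ess\,sup}_{v\in E}\frac{|D^l\Upsilon^\tau(v)|}{|v|_{\eta(\tau,l)}}<\infty\;,\qquad0\le l\le N+1-\#\tau\;.
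\]
Moreover, all $\Delta(\tau,0)$ and all $\Delta(\tau,l,\sigma):=\Delta(\tau,l)+\zeta_{\tau,l,\sigma}\Delta(\sigma,0)$ are positive.
\end{assumption}

With $H_{\tau,l}=\|D^l\Upsilon^\tau\|\,\|\bX^\tau\|_{[z-\lambda,z]}$ and $\max\emptyset=0$, define
\[
\disc{f,\bX}_{z,\lambda}=\max_\tau H_{\tau,0}^{\alpha/\Delta(\tau,0)}
+\max_{\tau,l,\sigma}\big(H_{\tau,l}H_{\sigma,0}^{\zeta_{\tau,l,\sigma}}\big)^{\alpha/\Delta(\tau,l,\sigma)}\;.
\]

\begin{theorem}\label{thm:RP}
Under Assumption \ref{as:RP}, every solution of \eqref{eq:RDE} satisfies \eqref{eq:bound} with $Z=\bX$ for all $z\in(-1,0]$.
\end{theorem}

\begin{remark}
In \cite{CG25}, the $n$ trees that differ only in the label of the root are grouped and indexed by a forest with $\#\tau-1$ vertices, and symmetry factors are absorbed into $\bX$. Our norm is bounded by a constant times the one used there, so Theorem \ref{thm:RP} contains \cite[Thm.~5.5]{CG25}.
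\end{remark}

\subsection{Proof of Theorem \ref{thm:RP}}

Fix $z,\lambda$ as in the hypothesis of \eqref{eq:unit} and let $I=[z-\lambda,z]$. The natural time scale of the solution at time $t$ is $r(t)=|\phi_t|^{-1/\alpha}\in(0,\infty]$. We show that, where it is small, it decreases at a linear rate as we go back in time.

\begin{lemma}\label{lem:step}
There are constants $c,c'\in(0,\frac12]$ such that, if $t\in[z-\lambda/2,z]$ and $r(t)\le c\lambda$, then $r(t-h)\le r(t)-c'h$ for some $h\in(0,r(t)]$.
\end{lemma}

\begin{proof}
We choose a small constant $\eps>0$ first and $c$ afterwards. Implicit constants depend on neither. Write $r=r(t)$, $M=|\phi_t|\ge1$ and $\mathsf B=\{v:|v-\phi_t|\le M/2\}$.

\emph{Step 1: the time step.} Let
\[
b_{\tau,l}=M^{l-1}r^{\gamma\#\tau}\|\bX^\tau\|_I\sup_{\mathsf B}|D^lF^\tau|\lesssim H_{\tau,l}\,r^{\Delta(\tau,l)}\;.
\]
Since $\disc{f,\bX}_{z,\lambda}\le\lambda^{-\alpha}$, all the numbers $b_{\tau,0}$ and $b_{\tau,l}b_{\sigma,0}^{\zeta_{\tau,l,\sigma}}$ are $O(c^\nu)$ for some $\nu>0$. Set
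\[
\theta=\max_{\gamma\#\sigma<1}(b_{\sigma,0}/\eps)^{1/(1-\gamma\#\sigma)}\;,
\]
or let $\theta>0$ be sufficiently small if this maximum is zero. For small $c$, we then have $\theta\le\eps$ and $b_{\tau,l}\theta^{\gamma\#\tau+l-1}\le\eps$ for all $\tau$ and $0\le l\le N+1-\#\tau$. In terms of $h=\theta r$ and $m=\theta M=hM^p$, this reads
\begin{equation}\label{eq:RPsmall}
m^l\,h^{\gamma\#\tau}\|\bX^\tau\|_I\sup_{\mathsf B}|D^lF^\tau|\le\eps m\;.
\end{equation}

\emph{Step 2: induction on scales.} Let $s\in[t-h,t)$ be such that $\phi([s,t])\subset\mathsf B$. For $\varrho\in(0,1]$, let $\Theta(\varrho)$ be the supremum of $|J_{t_1,t_2}|/(m\varrho)$ over $s\le t_1<t_2\le t$ with $t_2-t_1\le\varrho h$. Suppose that $\Theta(\varrho)\le1$. For such $t_1,t_2$, using \eqref{eq:A} with $u=\phi_{t_1}$ and $\Gamma=\Gamma_{t_2t_1}$,
\[
\phi_{t_2}-\phi_{t_1}=\sum_{\mu\in\{\gamma,\dots,N\gamma\}}A_\mu+Q\;,\qquad
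|A_\mu|\lesssim\eps m\varrho^\mu\;,\qquad|Q|\lesssim m\varrho\;,
\]
where $Q$ consists of $J_{t_1,t_2}$ and the drift. Insert this into the Taylor expansion of $F^\tau(\phi_{t_2})$ of order $N-\#\tau$ around $\phi_{t_1}$. By Lemma \ref{lem:algebra}, the terms without $Q$ of total degree at most $(N-\#\tau)\gamma$ add up to $\sum_\sigma F^\sigma(\phi_{t_1})(\Gamma\sigma)_\tau$. The other terms and the Taylor remainder all carry a power of $\varrho$ of at least $(N+1-\#\tau)\gamma$. So \eqref{eq:RPsmall} gives
\[
h^{\gamma\#\tau}\|\bX^\tau\|_I\,|R^\tau_{t_1,t_2}|\lesssim\eps m\varrho^{(N+1-\#\tau)\gamma}\;,\qquad
R^\tau_{t_1,t_2}:=F^\tau(\phi_{t_2})-\sum_\sigma F^\sigma(\phi_{t_1})(\Gamma\sigma)_\tau\;.
\]
By Chen's relation, $J_{t_1,t_3}=J_{t_1,t_2}+J_{t_2,t_3}+\sum_\tau R^\tau_{t_1,t_2}\bX^\tau_{t_2,t_3}$. Taking for $t_2$ the midpoint, we obtain
\[
\Theta(2\varrho)\le\Theta(\varrho)+O(\eps\varrho^{(N+1)\gamma-1})\qquad\text{if }\Theta(\varrho)\le1\text{ and }\varrho\le\tfrac12\;.
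\]
Now $\Theta(\varrho)\to0$ as $\varrho\to0$, and $(N+1)\gamma>1$. For small $\eps$, induction over dyadic $\varrho$ thus yields $\Theta(1)\lesssim\eps$, and therefore
\begin{equation}\label{eq:RPstep}
\phi_s=\phi_t+\int_s^t\phi_v^p\mrd v+O(\eps m)\;.
\end{equation}

\emph{Step 3: coercivity.} By \eqref{eq:RPstep}, $|\phi_s-\phi_t|\lesssim m\le\eps M$. By continuity, $\phi$ stays in $\mathsf B$ on all of $[t-h,t]$, and $\phi_v^p=\phi_t^p+O(\eps M^p)$ there. As $h\phi_t^p=\theta\phi_t$, \eqref{eq:RPstep} becomes $\phi_{t-h}=(1+\theta)\phi_t+O(\eps\theta M)$. For small $\eps$ we get $|\phi_{t-h}|\ge(1+\theta/2)M$, so $r(t-h)\le(1+\theta/2)^{-1/\alpha}r\le r-c'h$ with $c'$ depending only on $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RP}]
We may assume that $c\le c'/2$. Suppose that $r(z)\le c\lambda$, and let $t$ be the smallest point of $I$ with $r(t)\le r(z)-c'(z-t)$. Since $r(t)>0$, we have $z-t\le\lambda/2$. Lemma \ref{lem:step} then produces a smaller point of $I$ with the same property, a contradiction. This proves \eqref{eq:unit}.
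\end{proof}

\section{Singular PDEs}\label{sec:PDE}

We now take $d\ge2$ and work on $\Omega_a=B_0(a)$ with $a\in(0,1]$. The parabolic boundary consists of the bottom and the sides of $\Omega_a$.

\subsection{Setup and regularity structures}

Assumption \ref{as:sub} is in force, together with the three assumptions below.

\begin{assumption}[Coercivity]\label{as:coercive}
There are $\eps_0,\delta_0>0$ such that every smooth solution of $\CL v=P(v,\nabla v)$ on $\Omega$, continuous on the closure and with $|v|\le\eps_0$, satisfies $|v(0)|\le\eps_0-\delta_0$.
\end{assumption}

\begin{assumption}\label{as:integer}
No tree in $\mfW$ has homogeneity $-1$, and $\bone$ is the only conforming tree of homogeneity $0$.
\end{assumption}

Fix any $\zeta\in(0,1]$. Let $\gamma_k=1\wedge\inf\{|\CI^k[\sigma]|:\CI^k[\sigma]\in\mfU\}$, which depends only on $|k|$, and let $\gamma_\bk=\sum_{k\in\bk}\gamma_k$. For $\tau\in\mfW$, put
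\[
B^\tau=\{\bk:D^\bk\Upsilon^\tau\not\equiv0\text{ and }\gamma_\bk-\gamma_k<\zeta-|\tau|\text{ for all }k\in\bk\}\;.
\]

\begin{assumption}[Growth]\label{as:growth}
For all $\tau\in\mfW$ and $\bk\in B^\tau$, the function $D^\bk\Upsilon^\tau$ is continuous and there is a finite constant $\tri{D^\bk\Upsilon^\tau}$ such that
\[
|D^\bk\Upsilon^\tau(\phi,\nabla\phi)|\le\tri{D^\bk\Upsilon^\tau}\big(|\phi|_\eta+|\nabla\phi|_{\eta'}|\phi|_{\eta''}\big)\;.
\]
The exponents $\eta,\eta',\eta''\ge0$ depend on $(\tau,\bk)$ and satisfy $\alpha\eta=(\alpha+1)\eta'+\alpha\eta''$ and
\[
\Delta(\tau,\bk):=\alpha+2+|\tau|-\sum_{k\in\bk}(\alpha+|k|)-\alpha\eta>0\;.
\]
\end{assumption}

Fix a truncated heat kernel $K$. It equals the heat kernel near the origin, is smooth away from the origin, and $K(-\cdot)$ has compact support in $(-1,0]\times(-1,1)^{d-1}$. Thus $\CL K=\delta+S$ with $S$ smooth.

A model $Z=(\Pi,\Gamma)$ on $\Omega_a$ adapted to $K$ (see \cite{Hai14} and \cite[Sec.~6.1]{CG25}) consists of distributions $\Pi_x\tau$ on $\bigcup_{y\in\Omega_a}B_y(1)$, linear in $\tau$, and maps $\Gamma_{yx}$ of the form \eqref{eq:Gamma} with coefficients $g_{yx}$, for $x,y\in\Omega_a$. We need only the following properties.
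\begin{enumerate}[label=(M\arabic*)]
\item $\Pi_x=\Pi_y\Gamma_{yx}$, $\Pi_xX^k=(\cdot-x)^k$ and $g_{yx}(X_i)=y_i-x_i$.
\item For $\tau\in\mfW\cup\mfU$, $\sigma\in\mfU$ and $\mathfrak K\subset\Omega_a$, the following quantities are finite:
\[
\|\Pi\|_{\tau;\mathfrak K}=\sup_{x\in\mathfrak K}\sup_{\psi\in\CP}\sup_{\ell<1}\ell^{-|\tau|}|\scal{\Pi_x\tau,\psi^\ell_x}|\;,\qquad
\|\Gamma\|_{\sigma;\mathfrak K}=\sup_{x\ne y\in\mathfrak K}\frac{|g_{yx}(\sigma)|}{|x-y|^{|\sigma|}}\;.
\]
\item For $\tau\in\mfW$, the difference $K*\Pi_x\tau-\Pi_x\CI[\tau]$ is, on $\Omega_a$, a polynomial of degree less than $|\tau|+2$.
\end{enumerate}

Given $u\colon\Omega_a\to\CJ$, write $\phi=u_0$ and
\[
F_x=\sum_{\tau\in\mfW}F^\tau(u(x))\,\tau\;,\qquad\Phi_x=\sum_{k\in\K}u_k(x)X^k+\CI[F_x]\;.
\]
We define remainders $R^\tau_{xy}$ and $Q^k_{xy}$ by
\begin{equation}\label{eq:RQ}
F_y-\Gamma_{yx}F_x=\sum_{\tau\in\mfW}R^\tau_{xy}\,\tau\;,\qquad
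\Phi_y-\Gamma_{yx}\Phi_x=\sum_{k\in\K}Q^k_{xy}X^k+\sum_{\tau\in\mfW}R^\tau_{xy}\,\CI[\tau]\;.
\end{equation}
With $A_\mu$ as in \eqref{eq:A} for $u(x)$ and $g_{yx}$, we have
\begin{equation}\label{eq:increment}
u_k(y)-u_k(x)=\sum_\mu A_{\mu,k}+Q^k_{xy}\;.
\end{equation}

\begin{definition}[Solution]\label{def:solution}
We say that $\phi$ solves the remainder equation of \eqref{eq:main} if $\phi=u_0$ for a bounded function $u$ such that, for some finite $C_\phi$,
\begin{equation}\label{eq:solution}
|Q^k_{xy}|\le C_\phi|x-y|^{2-|k|}\;,\qquad
|\scal{\CL\phi-P(u(x))-\Pi_xF_x,\psi^\ell_x}|\le C_\phi\ell^\zeta
\end{equation}
for all $x,y\in\Omega_a$, $k\in\K$, $\psi\in\CP$ and $\ell<\frac12\tri x$.
\end{definition}

\subsection{Main result}

For $z\in\Omega_a$ and $0<\lambda\le\tri z$, define
\[
\disc{f,Z}_{z,\lambda}=\max_{\tau\in\mfW,\,\bk\in B^\tau}\big(\tri{D^\bk\Upsilon^\tau}\,\|\Pi\|_{\tau;B_z(\lambda)}\big)^{\frac\alpha{\Delta(\tau,\bk)}}
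+\max_{\CI^k[\sigma]\in\mfU}\big(\tri{\Upsilon^\sigma}\,\|\Gamma\|_{\CI^k[\sigma];B_z(\lambda)}\big)^{\frac\alpha{\Delta(\sigma,\emptyset)}}\;,
\]
omitting the trees with $\Upsilon^\sigma\equiv0$.

\begin{theorem}\label{thm:PDE}
Under the assumptions above, there is a constant $C$, independent of $a,f,Z,\phi$, such that every solution in the sense of Definition \ref{def:solution} satisfies \eqref{eq:bound} for all $z\in\Omega_a$.
\end{theorem}

\begin{remark}
This contains \cite[Thm.~6.35]{CG25}. Our $\mfW$ is the set $\mfW_{<0}$ of that paper, because by Lemma \ref{lem:trees} a conforming tree of non-positive homogeneity has no polynomial leaves. There, $\zeta$ has a particular value, and $\Phi$ is required to extend to a modelled distribution of order $2+\zeta$. Dropping its second order polynomial terms gives the first bound in \eqref{eq:solution}. The test functions used there form a set containing $\CP$. Our remaining hypotheses are implied by theirs, and the additional inequality imposed on $\eta'$ in \cite[Assumption~6.22]{CG25} is not needed.
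\end{remark}

\subsection{Integration bounds}

Fix functions $\varphi_k$, $k\in\K$, smooth and supported in $(-\frac34,-\frac12)\times(-\frac12,\frac12)^{d-1}$, with $\int\varphi_k(y)y^{k'}\mrd y=\delta_{kk'}$ for $k'\in\K$.

\begin{lemma}[Schauder estimate at a point]\label{lem:schauder}
Let $b\in(0,2)\setminus\{1\}$ and let $v$ be a distribution on $B_x(\ell_0)$. Suppose that, for every $\psi\in\CP$,
\begin{enumerate}[label=(\alph*)]
\item $\scal{v,\psi_x^\ell}=O(\ell^b)$ as $\ell\to0$, with an arbitrary constant;
\item $\ell^2|\scal{\CL v,\psi_x^\ell}|\le\Theta(\ell/\ell_0)^b$ for $\ell\le\ell_0$;
\item $|\scal{v,\psi_x^{\ell_0}}|\le\Theta$ if $\psi$ annihilates the polynomials of degree less than $b$.
\end{enumerate}
Then $|\scal{v,\psi_x^\ell}|\lesssim\Theta(\ell/\ell_0)^b$ for all $\psi\in\CP$ and $\ell\le\ell_0$.
\end{lemma}

\begin{proof}
We may take $x=0$ and $\ell_0=\Theta=1$. Let $\CP_0$ be the set of test functions in (c), and let $b'=\lceil b\rceil$.

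Suppose first that $\psi\in\CP_0$. By (c), we may assume $\ell\le\frac14$. Let $G$ be the heat kernel and $w(y)=\int G(y'-y)\psi^\ell_0(y')\mrd y'$. Then $\CL^*w=\psi_0^\ell$, and $w$ vanishes near $\{y_1\ge0\}$. Since $|\partial^kG(y)|\lesssim|y|^{1-d-|k|}$,
\[
|\partial^kw(y)|\lesssim\ell^{b'}(\ell+|y|)^{1-d-b'-|k|}\;.
\]
For $|y|\ge2\ell$, this holds for all $k$, by subtracting from $G(y'-y)$ its Taylor polynomial in $y'$ of degree less than $b$. For $|y|\le2\ell$, it holds for $|k|\le2$, by putting the derivatives on $\psi_0^\ell$.

Let $\chi$ be a smooth cut-off, equal to $1$ for $|y|\le\frac12$ and supported in $\{|y|<1\}$. A dyadic partition of unity splits $\chi w$ into terms indexed by dyadic $\varrho\in[\ell,1]$, each of the form $O(\varrho^2(\ell/\varrho)^{b'})\,\tilde\psi_0^\varrho$ with $\tilde\psi\in\CP$. So (b) gives
\[
|\scal{v,\CL^*(\chi w)}|\lesssim\sum_\varrho(\ell/\varrho)^{b'}\varrho^b\lesssim\ell^b\;.
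\]
The difference $\psi_0^\ell-\CL^*(\chi w)$ is supported in $\{\frac12\le|y|<1\}$. It annihilates polynomials of degree less than $b$, because these solve the heat equation. It is therefore $O(\ell^{b'})$ times an element of $\CP_0$, and (c) completes the proof for $\psi\in\CP_0$.

For $|k|<b$, put $m_k(\ell)=\ell^{-|k|}\scal{v,(\varphi_k)_0^\ell}$. Since $\varphi_k-2^{|k|}(\varphi_k)_0^{1/2}$ is a multiple of an element of $\CP_0$, we have $|m_k(\ell)-m_k(\ell/2)|\lesssim\ell^{b-|k|}$. By (a), $m_k(\ell)\to0$ as $\ell\to0$, so summation gives $|m_k(\ell)|\lesssim\ell^{b-|k|}$. Finally, every $\psi\in\CP$ is a combination, with bounded coefficients, of these $\varphi_k$ and an element of $\CP_0$.
\end{proof}

Choose $c_K\in(0,1)$ such that the closure of $B_0(c_K)-\operatorname{supp}K$ lies in $(-1,0]\times(-1,1)^{d-1}$.

\begin{lemma}\label{lem:model}
Let $\tau\in\mfW$, $x\in\mathfrak K\subset\Omega_a$, $\psi\in\CP$ and $\ell\le c_K\wedge\tri x$. Then
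\[
\sup_{B_x(c_K)}|S*\Pi_x\tau|\lesssim\|\Pi\|_{\tau;\mathfrak K}\;,\qquad
|\scal{\Pi_x\CI[\tau],\psi_x^\ell}|\lesssim\|\Pi\|_{\tau;\mathfrak K}\,\ell^{|\tau|+2}\;.
\]
\end{lemma}

\begin{proof}
For $y\in B_x(c_K)$, both $S(y-\cdot)$ and $K(-\cdot)*\psi_x^{c_K}$ are bounded multiples of test functions at $x$ of scale comparable to $1$. This gives the first bound. For the second, let $v$ be $K*\Pi_x\tau$ minus the polynomial in (M3). It is defined on $B_x(c_K)$ and agrees with $\Pi_x\CI[\tau]$ on $B_x(\ell)$. Apply Lemma \ref{lem:schauder} with $b=|\tau|+2$ and $\ell_0=c_K$. Condition (a) holds by (M2), condition (b) holds because $\CL v=\Pi_x\tau+S*\Pi_x\tau$, and (c) follows from the first sentence of the proof.
\end{proof}

\subsection{Setup for proof}

Fix a solution and $z,\lambda$ as in the hypothesis of \eqref{eq:unit}. All norms of the model are now taken over $B_z(\lambda)$, and we write them as $\|\Pi\|_\tau$ and $\|\Gamma\|_\sigma$.

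Choose $\kappa\in(0,\zeta/4]$ so small that every positive number of the form
\begin{equation}\label{eq:gap}
|\tau|+\mu_1+\dots+\mu_l\;,\qquad\tau\in\mfW,\quad\mu_i\in\{1\}\cup\{|\sigma|:\sigma\in\mfU\}\;,
\end{equation}
is at least $2\kappa$. This is possible since $\mfW$ and $\mfU$ are finite. In particular, $\gamma_k\ge2\kappa$.

Given a scale $0<r\le c_K\lambda$, a hat denotes a quantity measured in units of $r$:
\[
(\hat u_k,\hat A_{\mu,k},\hat Q^k)=r^{\alpha+|k|}(u_k,A_{\mu,k},Q^k)\;,\qquad
\big(\hat F^\tau(\hat u),\hat R^\tau\big)=r^{\alpha+2+|\tau|}\big(F^\tau(u),R^\tau\big)\;.
\]
Assumption \ref{as:sub} gives $P(\hat u)=r^{\alpha+2}P(u)$. Put
\[
\eps=\max_{\tau,\bk}(r/\lambda)^{\Delta(\tau,\bk)}\le1\;.
\]
On the convex set $\{\max_k|\hat u_k|\le1\}$, Assumption \ref{as:growth} gives $|D^\bk\hat F^\tau|\lesssim\tri{D^\bk\Upsilon^\tau}\,r^{\Delta(\tau,\bk)}$. Since $\disc{f,Z}_{z,\lambda}\le\lambda^{-\alpha}$, we have on this set, for $\bk\in B^\tau$ and $\CI^k[\sigma]\in\mfU$,
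\begin{equation}\label{eq:small}
\|\Pi\|_\tau\,|D^\bk\hat F^\tau|\lesssim\eps\;,\qquad\|\Gamma\|_{\CI^k[\sigma]}\,|\hat F^\sigma|\lesssim\eps\;.
\end{equation}

For a pair of points $x,y$, we always write $s=|x-y|/r$. The statement to be propagated across scales is the following, where $0<\varrho\le\lambda$:
\[
\CN(r,\varrho):\qquad|\hat u_k(x)|\le1\quad\text{and}\quad|\hat Q^k_{xy}|\le s^{2-\kappa-|k|}
\qquad\text{for all }k\in\K\text{ and }x,y\in B_z(\varrho)\text{ with }s\le1\;.
\]
We assume $\CN(r,\varrho)$ in Lemmas \ref{lem:remainder}--\ref{lem:liouville}.

\subsection{Remainder bounds}

By \eqref{eq:A} and \eqref{eq:small}, for all $x,y\in B_z(\varrho)$,
\begin{equation}\label{eq:Abound}
|\hat A_\mu|\lesssim(\eps+|\hat u(x)|)\,s^\mu\;,\qquad\hat A_{\mu,k}=0\quad\text{if }\mu<\gamma_k\;.
\end{equation}
Together with \eqref{eq:increment}, this shows that, for $s\le1$,
\begin{equation}\label{eq:holder}
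|\hat u_k(y)-\hat u_k(x)|\lesssim s^{(1-\kappa)\gamma_k}\le s^\kappa\;.
\end{equation}

\begin{lemma}\label{lem:remainder}
For $\tau\in\mfW$ and $x,y\in B_z(\varrho)$ with $s\le1$, one has $\|\Pi\|_\tau|\hat R^\tau_{xy}|\lesssim\eps s^{\kappa-|\tau|}$.
\end{lemma}

\begin{proof}
Expand $\hat F^\tau(\hat u(y))$ around $\hat u(x)$, keeping the derivatives $D^\bk$ with $\gamma_\bk<\zeta-|\tau|$. We do this by applying Taylor's formula first in whichever of $\phi$, $\nabla\phi$ has the larger weight $\gamma_k$, and then, for each coefficient, in the other variable (cf.~\cite[Prop.~A.1]{Hai14}). The non-zero remainders then involve only $\bk\in B^\tau$ with $\gamma_\bk\ge\zeta-|\tau|$. After multiplication by $\|\Pi\|_\tau$, they are $O(\eps s^{(1-\kappa)(\zeta-|\tau|)})$ by \eqref{eq:small} and \eqref{eq:holder}. This is enough, since $\zeta-|\tau|\le3$ and $\zeta\ge4\kappa$.

Substitute \eqref{eq:increment} into the Taylor polynomial and multiply out. By \eqref{eq:small}, each coefficient times $\|\Pi\|_\tau$ is $O(\eps)$. There are three kinds of terms.
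\begin{itemize}
\item Products of factors $\hat A_{\mu_i}$ with $\sum\mu_i\le-|\tau|$. By the second part of \eqref{eq:Abound}, the truncation has not removed any such term. By Lemma \ref{lem:algebra}, they add up to $r^{\alpha+2+|\tau|}\sum_{|\sigma|\le0}F^\sigma(u(x))(\Gamma_{yx}\sigma)_\tau$. The tree $\sigma=\bone$ does not contribute, so by Assumption \ref{as:integer} this sum is $r^{\alpha+2+|\tau|}(\Gamma_{yx}F_x)_\tau$, which is what we subtract in $\hat R^\tau_{xy}$.
\item Products of factors $\hat A_{\mu_i}$ with $\sum\mu_i>-|\tau|$. These are $O(s^{2\kappa-|\tau|})$ by \eqref{eq:gap} and \eqref{eq:Abound}.
\item Products containing a factor $\hat Q^k$. These occur only if $\Upsilon^\tau$ depends on $u_k$. In that case $|\tau|+2-|k|\ge2\kappa$ by Lemma \ref{lem:trees} and \eqref{eq:gap}, so $|\hat Q^k|\le s^{\kappa-|\tau|}$. The other factors are bounded.\qedhere
\end{itemize}
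\end{proof}

\subsection{Local reconstruction bounds}

Let $\CE_x=\CL\phi-P(u)-\Pi_xF_x$, where $P(u)$ is the function $y\mapsto P(u(y))$.

\begin{lemma}\label{lem:reconstruction}
For $\psi\in\CP$, $\ell\le r/2$ and $x\in B_z(\varrho-2\ell)$, one has $r^{\alpha+2}|\scal{\CE_x,\psi_x^\ell}|\lesssim\eps(\ell/r)^\kappa$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the supremum of $r^{\alpha+2}(\ell/r)^{-\kappa}|\scal{\CE_x,\psi_x^\ell}|$ over these $\psi,\ell,x$. It is finite by \eqref{eq:solution} and \eqref{eq:holder}.

Let $\theta\in(0,\frac13]$. A smooth partition of unity at scale $\theta\ell$ gives
\[
\psi_x^\ell=\sum_ic_i\,(\psi_i)_{y_i}^{\theta\ell}\;,\qquad\psi_i\in\CP\;,\qquad|y_i-x|\le(1+\theta)\ell\;,\qquad\sum_i|c_i|\le C_0\;.
\]
The constant $C_0$ depends only on $d$, because there are $O(\theta^{-d-1})$ terms and $c_i=O(\theta^{d+1})$. Since $\psi_x^\ell$ is supported in the past of $x$, any $y_i$ that is later than $x$ can be moved back to the time of $x$. Then $y_i\in B_z(\varrho-2\theta\ell)$ and $|y_i-x|\le r$.

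By (M1), $\CE_x=\CE_y+\sum_\tau R^\tau_{xy}\Pi_y\tau$. We use this with $y=y_i$ in the $i$-th term and apply Lemma \ref{lem:remainder}. As $|\tau|>-2$, we obtain
\[
\Theta\le C_0\theta^\kappa\Theta+O(\theta^{-2}\eps)\;.
\]
Now fix $\theta$ such that $C_0\theta^\kappa\le\frac12$.
\end{proof}

\subsection{Improvement of regularity}

\begin{lemma}\label{lem:improve}
For $x,y\in B_z(\varrho-r)$ with $s\le\frac14$, one has $|\hat Q^k_{xy}|\lesssim s^{2-\kappa/2-|k|}$.
\end{lemma}

\begin{proof}
Let $U_x=\phi-\Pi_x\Phi_x$. We have $\Pi_x\Phi_x=\Pi_y\Gamma_{yx}\Phi_x$, and every symbol in $\Gamma_{yx}\Phi_x$ other than $\bone$ has positive homogeneity. Testing against an approximate identity at $y$ and using (M2), we see that $\Pi_x\Phi_x$ is the function $y\mapsto(\Gamma_{yx}\Phi_x)_\bone$. Thus $U_x(y)=Q^0_{xy}$. In particular, $U_x(y)=O(|x-y|^2)$ with a constant depending on $\phi$, and $r^\alpha|U_x|\le1$ on $B_x(r)$.

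By (M3),
\[
\CL U_x=\CE_x+P(u)-S*\Pi_xF_x\;.
\]
Hence $r^{\alpha+2}|\scal{\CL U_x,\psi_x^\ell}|\lesssim1$ for $\ell\le r/2$. For the first term this is Lemma \ref{lem:reconstruction}, and for the second it follows from $\CN(r,\varrho)$. For the third we use Lemma \ref{lem:model}, \eqref{eq:small} and $r^{-|\tau|}\le1$. Lemma \ref{lem:schauder}, with $b=2-\kappa/2$ and $\ell_0=r/2$, now gives
\begin{equation}\label{eq:U}
r^\alpha|\scal{U_x,\psi_x^\ell}|\lesssim(\ell/r)^{2-\kappa/2}\;,\qquad\psi\in\CP,\quad\ell\le r/2\;.
\end{equation}
The same holds at $y$.

By (M1) and \eqref{eq:RQ},
\[
\sum_{k\in\K}Q^k_{xy}(\cdot-y)^k=U_x-U_y-\sum_{\tau\in\mfW}R^\tau_{xy}\,\Pi_y\CI[\tau]\;.
\]
Test this against $(\varphi_k)_y^\ell$ with $\ell=2|x-y|$. This function is supported in $B_x(\ell)\cap B_y(\ell)$, so it is a bounded multiple of a test function of scale $\ell$ at $x$ as well as at $y$. The left-hand side gives $\ell^{|k|}Q^k_{xy}$. On the right, the first two terms give $O(r^{-\alpha}s^{2-\kappa/2})$ by \eqref{eq:U}, and the sum gives $O(r^{-\alpha}s^{2+\kappa})$ by Lemmas \ref{lem:model} and \ref{lem:remainder}.
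\end{proof}

\subsection{Coercivity and induction on scales}

The next lemma is the only place where Assumption \ref{as:coercive} is used.

\begin{lemma}\label{lem:liouville}
For every $\delta>0$ there is a constant $L\ge1$ such that, if $\eps\le1/L$, then $|\hat u|\le\delta$ on $B_z(\varrho-Lr)$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $L\to\infty$, in which $a,f,Z,\phi,z,\lambda,r,\varrho$ may all vary, and points $x\in B_z(\varrho-Lr)$ with $|\hat u(x)|>\delta$. The functions $y\mapsto\hat u(x+r\cdot y)$ are defined for $y_1\le0$ and $|y|\le L$. They are uniformly bounded, and equicontinuous by \eqref{eq:holder}. Along a subsequence they converge locally uniformly to a bounded, H\"older continuous function $v=(v_k)$ on $\{y_1\le0\}$ with $v(0)\ne0$.

The contribution of the trees to $\hat A_\mu$ is $O(\eps s^\mu)$. So \eqref{eq:increment} and $\CN(r,\varrho)$ give, in the limit,
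\[
\Big|v_0(y')-v_0(y)-\sum_{|k|=1}v_k(y)(y'-y)^k\Big|\le|y'-y|^{2-\kappa}\;,\qquad|y'-y|\le1\;.
\]
Therefore $v=(v_0,\nabla v_0)$. By Lemma \ref{lem:reconstruction} and \eqref{eq:small},
\[
r^{\alpha+2}|\scal{\CL\phi-P(u),\psi_y^{r/2}}|\lesssim\eps\;,\qquad\psi\in\CP,\quad y\in B_z(\varrho-r)\;.
\]
Hence $\CL v_0=P(v_0,\nabla v_0)$ on $\{y_1<0\}$ in the sense of distributions. By interior parabolic regularity \cite{Lie96}, $v_0$ is smooth there.

Since $v(0)\neq0$, the supremum of $|v_0|$ is positive. Choose $\ell>0$ with $\ell^\alpha\sup|v_0|=\eps_0$. For every $y$ with $y_1<0$, Assumption \ref{as:coercive} applies to $y'\mapsto\ell^\alpha v_0(y+\ell\cdot y')$ and gives $\ell^\alpha|v_0(y)|\le\eps_0-\delta_0$. Taking the supremum over $y$, we reach a contradiction.
\end{proof}

\begin{proposition}\label{prop:double}
There are constants $L\ge1$ and $c\in(0,\frac1{2L}]$ such that, for $2r\le c\lambda$ and $Lr<\varrho\le\lambda$,
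\[
\CN(r,\varrho)\quad\Longrightarrow\quad\CN(2r,\varrho-Lr)\;.
\]
\end{proposition}

\begin{proof}
We keep measuring in units of $r$. It suffices to show that, for $x,y\in B_z(\varrho-Lr)$ with $s\le2$,
\begin{equation}\label{eq:goal}
|\hat u_k(x)|\le2^{-\alpha-2}\;,\qquad|\hat Q^k_{xy}|\le2^{-\alpha-2}s^{2-\kappa-|k|}\;.
\end{equation}
By Lemma \ref{lem:improve}, the second bound holds for $s\le s_0$, where $s_0>0$ is a constant. Given $\delta>0$, take $L$ from Lemma \ref{lem:liouville}, and take $c\le c_K\wedge\frac1{2L}$ so small that $\eps\le\delta\wedge\frac1L$. Then $|\hat u|\le\delta$ on $B_z(\varrho-Lr)$. By \eqref{eq:increment} and \eqref{eq:Abound}, $|\hat Q^k_{xy}|\lesssim\delta$ for $s_0\le s\le2$. So \eqref{eq:goal} holds once $\delta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PDE}]
Since $u$ is bounded and satisfies \eqref{eq:solution}, $\CN(r,\lambda)$ holds for all sufficiently small $r$, with a threshold depending on $\phi$. In particular, $\CN(r,\lambda-Lr)$ holds for $r=2^{-j}c\lambda$ with $j$ large. By Proposition \ref{prop:double}, it passes from $r$ to $2r$ as long as $2r\le c\lambda$. We arrive at $\CN(c\lambda,\lambda/2)$. As $u$ is continuous and $z$ lies in the closure of $B_z(\lambda/2)$,
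\[
|u_k(z)|\le(c\lambda)^{-\alpha-|k|}\;,\qquad k\in\K\;.
\]
The case $k=0$ is \eqref{eq:unit}, which proves the theorem.
\end{proof}

\begin{remark}
The proof bounds the generalised gradient along with $\phi$. If $E=\R$ and $\phi\ge0$, then the limit $v_0$ in Lemma \ref{lem:liouville} is non-negative, so coercivity is needed only for non-negative solutions. This recovers the variant in \cite[Rem.~6.5]{CG25}, which covers $P=-\phi^2$.
\end{remark}

\end{document}
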